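\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathrm E}
\newcommand{\U}{\mathrm U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Dilations and tensor factorizations]{Dilations and tensor factorizations of\\ almost commuting matrices}
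\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two tuples of $d\times d$ unitary matrices which together form a quantum expander, and whose mutual commutators are $o(1/\sqrt{\log d})$ in the normalized Hilbert--Schmidt norm, are close to tuples acting on the two factors of a tensor product. Without expansion, the same bound guarantees approximate dilations to commuting tuples. In both results the threshold $1/\sqrt{\log d}$ is optimal. We also show that a homomorphism with spectral gap from $\mathrm C^*(\F_k\times\F_m)$ to a matricial ultraproduct lifts to a homomorphism as soon as it has a completely positive lift, and that without spectral gap this fails in every ultraproduct II$_1$ factor.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

If two families of unitary matrices commute with each other and together act irreducibly, then they act on the two factors of a tensor product. Ioana \cite{Io21} discovered that commutation of two such families is unstable in the normalized Hilbert--Schmidt norm: the group $\F_2\times\F_2$ has asymptotic representations which are far from all representations. He asked whether they can at least be approximated by unital completely positive (ucp) maps. Ioana \cite{Io26} and Roydor \cite{Ro26} recently showed that such approximations need not exist, and so $\mathrm C^*(\F_2\times\F_2)$ fails the local lifting property (LLP).

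This leaves the problem of deciding when almost commuting families \emph{can} be corrected. The known dimension-free results put a strong hypothesis on one of the two families: amenability \cite{IS19}, or spectral gap \cite{ALT26}. The estimates that we know of without such a hypothesis, which come from quantum information theory, lose a power of the dimension \cite{CV15,XRK25}. We show that for irreducible pairs, with irreducibility understood quantitatively, the true loss is $\sqrt{\log d}$.

We write $\M_d=\M_d(\C)$ and denote by $\tau$ and $\|x\|_2=\tau(x^*x)^{1/2}$ its normalized trace and Hilbert--Schmidt norm. For $U\in\U(d)^k$ and $V\in\U(d)^m$, put
\[
\cE_U(x)=\frac1k\sum_{i=1}^k\|[U_i,x]\|_2^2,\qquad
\delta(U,V)^2=\frac1{km}\sum_{i=1}^k\sum_{j=1}^m\|[U_i,V_j]\|_2^2 .
\]

\begin{definition}
The pair $(U,V)$ is a \emph{$\kappa$-expander} if
\[
\cE_U(x)+\cE_V(x)\geq\kappa\|x-\tau(x)1\|_2^2,\qquad\text{for every }x\in\M_d.
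\]
It is \emph{$\varepsilon$-factorizable} if there are an isometry $W:\C^a\otimes\C^b\to\C^d$ and unitaries $U_i'\in\U(a)$, $V_j'\in\U(b)$ such that, for all $i,j$,
\[
\|U_i-W(U_i'\otimes1)W^*\|_2\leq\varepsilon,\qquad\|V_j-W(1\otimes V_j')W^*\|_2\leq\varepsilon.
\]
\end{definition}

In the latter case $\|1-WW^*\|_2\leq\varepsilon$. Thus $ab\geq(1-\varepsilon^2)d$, and $U,V$ are within $2\varepsilon$ of tuples in $\U(d)$ which commute with each other.

\begin{main}\label{A}
\begin{enumerate}
\item For all $k,m\in\mathbb N$ and $\kappa,\varepsilon>0$ there is $c>0$ such that, for every $d\geq2$, every $\kappa$-expander $(U,V)\in\U(d)^k\times\U(d)^m$ with $\delta(U,V)\leq c/\sqrt{\log d}$ is $\varepsilon$-factorizable.
\item There are $\kappa,\varepsilon>0$ and, for arbitrarily large $d$, $\kappa$-expanders $(U,V)\in\U(d)^3\times\U(d)^3$ with $\delta(U,V)\leq1/\sqrt{\log d}$ which are not $\varepsilon$-factorizable.
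\end{enumerate}
\end{main}

Nothing is assumed about $U$ or $V$ separately. Part (1) combines the next two results. The first holds for arbitrary tuples, with constants independent of their lengths.

\begin{main}\label{B}
For any $U\in\U(d)^k$ and $V\in\U(d)^m$ there is a ucp map $\Psi:\M_d\otimes\M_d\to\M_d$, trace-preserving on $\M_d\otimes1$ and on $1\otimes\M_d$, such that both
\[
\frac1k\sum_{i=1}^k\|\Psi(U_i\otimes1)-U_i\|_2^2\quad\text{and}\quad
\frac1m\sum_{j=1}^m\|\Psi(1\otimes V_j)-V_j\|_2^2
\]
are at most $2\,\delta(U,V)\sqrt{\log d}$.
\end{main}

This bound is optimal up to a constant factor (Remark \ref{order}). In particular, the Hilbert--Schmidt obstruction to the LLP found in \cite{Io26} can only occur in dimension $\exp(\Omega(\delta^{-2}))$.

For the second result, fix a free ultrafilter $\omega$ on $\mathbb N$. A unitary tuple $u$ in a tracial ultraproduct $M=\prod_\omega M_n$ has \emph{spectral gap} if there is $\kappa>0$ such that $\cE_u(x)\geq\kappa\|x-\E_{u'\cap M}(x)\|_2^2$ for all $x\in M$. A \emph{lift} of a map $\pi:A\to M$ is a sequence of maps $\varphi_n:A\to M_n$ such that $(\varphi_n(x))$ represents $\pi(x)$ for all $x\in A$.

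\begin{main}\label{C}
Let $\pi:\mathrm C^*(\F_k\times\F_m)\to\prod_\omega\M_{d_n}$ be a unital $*$-homomorphism such that the tuple formed by the images of the $k+m$ generators has spectral gap. If $\pi$ has a ucp lift, then it has a lift by $*$-homomorphisms.
\end{main}

No restriction on the dimensions is needed here. Thus, under spectral gap, the two lifting problems considered in \cite{Io21} are equivalent. Our last theorem shows that in general they are not: there is a second obstruction to stability, which ucp maps do not detect.

\begin{main}\label{D}
Let $M=\prod_\omega M_n$ be any tracial ultraproduct which is a $\mathrm{II}_1$ factor. There is a unital $*$-homomorphism $\pi:\mathrm C^*(\F_3\times\F_3)\to M$ such that
\begin{enumerate}
\item $\pi$ has a ucp lift, and
\item there are no commuting von Neumann subalgebras $P_n,Q_n\subset M_n$ with $\pi(\F_3\times\{e\})\subset\prod_\omega P_n$ and $\pi(\{e\}\times\F_3)\subset\prod_\omega Q_n$.
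\end{enumerate}
\end{main}

\begin{remark}
\begin{enumerate}
\item The existence of a pair as in Theorem \ref{D}(2) in every ultraproduct II$_1$ factor was conjectured in \cite{Io21}. That statement by itself can also be deduced from \cite{Io26}. What is new is that it can hold together with (1).
\item The matrices behind Theorem \ref{D} satisfy $\delta=O(\log\log d/\log d)$. So without expansion, the bound of Theorem \ref{A}(1) does not imply closeness to commuting tuples. We have not been able to decide whether $\delta\leq(\log d)^{-C}$, for some constant $C$, does.
\end{enumerate}
\end{remark}

For product groups we obtain the following. Recall that maps $\varphi_n:\Gamma\to\U(d_n)$ form an \emph{asymptotic homomorphism} if $\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\to0$ for all $g,h\in\Gamma$. We call two sequences of maps \emph{close} if their difference tends to $0$ pointwise in $\|\cdot\|_2$. The group $\Gamma$ is \emph{HS-stable} if every asymptotic homomorphism is close to a sequence of homomorphisms.

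\begin{mcor}\label{Ecor}
Let $\Gamma_1,\Gamma_2$ be groups with finite generating sets $S_1,S_2$, and let $\varphi_n:\Gamma_1\times\Gamma_2\to\U(d_n)$ be an asymptotic homomorphism such that
\[
\|[\varphi_n(s,e),\varphi_n(e,t)]\|_2\sqrt{\log d_n}\to0,\qquad\text{for all }s\in S_1,\ t\in S_2.
\]
\begin{enumerate}
\item If $\mathrm C^*(\Gamma_1)$ and $\mathrm C^*(\Gamma_2)$ have the LLP, then $(\varphi_n)$ is close to a sequence of ucp maps on $\mathrm C^*(\Gamma_1\times\Gamma_2)$.
\item If $\Gamma_1,\Gamma_2$ are HS-stable and the images of $S_1,S_2$ form $\kappa$-expanders for a fixed $\kappa>0$, then $(\varphi_n)$ is close to a sequence of homomorphisms.
\end{enumerate}
\end{mcor}

\subsection*{Comments on the proofs}
If $\C^d=\C^a\otimes\C^b$, then the flip of the two copies of $\C^a$ is a unitary $F\in\M_d\otimes\M_d$. For $U_i\in\M_a\otimes1$ and $V_j\in1\otimes\M_b$ it satisfies
\begin{equation}\label{flip}
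F(U_i\otimes1)=(1\otimes U_i)F,\qquad[F,V_j\otimes1]=[F,1\otimes V_j]=0.
\end{equation}
We construct an approximate solution of \eqref{flip} first, and recover the factorization from it. The use of a flip is inspired by Connes' work \cite{Co76}.

In Section 3 we obtain $F$ from the random walk generated by $U$. The covariance operator of this walk has entropy at most $2\log d$, so it becomes almost invariant within $O(\log d)$ steps. This is an operator version of the entropy argument for random walks on groups \cite{KV83}. On the other hand, the walk almost commutes with $V$ for $o(\delta^{-2})$ steps. Comparing the two times gives Theorem \ref{B}.

In Section 4 we use $F$ to transfer the expansion of the pair $(U,V)$ to a spectral gap for $U$ alone. The internality theorem of Alekseev, Liu and Thom \cite{ALT26} then provides the factorization. Section 5 proves optimality, using two dual bases of Pauli matrices.

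The example of Section 6 consists of two sets of particles, which move independently except that a particle may not jump onto a site occupied by the other set. Nearby commuting algebras would give almost invariant product measures concentrated on pairs of disjoint sets. We exclude these by a birthday argument, in the spirit of the lower bound for set disjointness in \cite{BFS86}.

\section{Preliminaries}

For a tracial von Neumann algebra $(M,\tau)$ we write $\langle x,y\rangle=\tau(y^*x)$, and $\E_P$ for the trace-preserving conditional expectation onto a von Neumann subalgebra $P$. Left and right multiplication on $L^2(M)$ are denoted by $L_x$ and $R_x$, and $\Ad(u)=L_uR_{u^*}$. Operators \emph{on} $L^2(\M_d)$ are measured in the unnormalized Hilbert--Schmidt norm $\|\cdot\|_{\HS}$. We will use the Araki--Yamagami inequality \cite{AY81}
\begin{equation}\label{AY}
\||x|-|y|\|_2^2\leq2\|x-y\|_2^2.
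\end{equation}
If $(U,V)$ is a $\kappa$-expander, then expanding in an orthonormal basis of the second factor gives
\begin{equation}\label{tens}
\cE_{U\otimes1}(y)+\cE_{V\otimes1}(y)\geq\kappa\|y-1\otimes(\tau\otimes\id)(y)\|_2^2,\qquad y\in\M_d\otimes\M_d.
\end{equation}
The same holds with the two factors exchanged.

\subsection{Operators on $L^2(\M_d)$ as tensors}
Let $|x\rangle\langle y|$ be the operator $z\mapsto\langle z,y\rangle x$. The map $|x\rangle\langle y|\mapsto x\otimes y^*$ extends to a unitary $h\mapsto F_h$ from $\HS(L^2(\M_d))$ onto $L^2(\M_d\otimes\M_d)$. It sends $L_aR_b\,h\,L_cR_e$ to $(a\otimes e)F_h(b\otimes c)$. Hence, for self-adjoint $h$ and $u,v\in\U(d)$,
\begin{equation}\label{dict}
\begin{split}
\|F_h(u\otimes1)-(1\otimes u)F_h\|_2&=\|[R_u,h]\|_{\HS},\\
\|[F_h,v\otimes1]\|_2=\|[F_h,1\otimes v]\|_2&=\|(\Ad(v)-1)h\|_{\HS}.
\end{split}
\end{equation}

\subsection{Dilations}
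Let $a_i,b_j$ be the canonical generators of $\F_k\times\F_m$. We call $(U,V)$ \emph{$\eta$-dilatable} if there is a ucp map $\varphi:\mathrm C^*(\F_k\times\F_m)\to\M_d$ with $\|\varphi(a_i)-U_i\|_2\leq\eta$ and $\|\varphi(b_j)-V_j\|_2\leq\eta$ for all $i,j$. An $\varepsilon$-factorizable pair is $2\varepsilon$-dilatable.

By the multiplicative domain theorem, a ucp map on a full group C$^*$-algebra which sends the generators to unitaries is a $*$-homomorphism. Therefore, if $(U_n,V_n)$ is $\eta_n$-dilatable and $\eta_n\to0$, then the two tuples commute in the ultraproduct, and the $*$-homomorphism they define has a ucp lift.

\begin{lemma}[{\cite[Lemma 2.4]{Io26}}]\label{ioana}
If $(U,V)$ is $\eta$-dilatable, there is a positive operator $h$ on $L^2(\M_d)$ with $\|h\|_{\HS}=1$ such that, for all $i,j$,
\[
\|[R_{U_i},h]\|_{\HS}\leq2\eta^{1/4}\quad\text{and}\quad\|(\Ad(V_j)-1)h\|_{\HS}\leq2\eta^{1/4}.
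\]
\end{lemma}

In \cite{Io26} the second bound is stated for $\|(1\otimes\Ad(V_j))\xi-\xi\|$, where $\xi$ is a vector whose reduced density operator on $L^2(\M_d)$ is $h^2$. This is the same quantity.

\subsection{Spectral gap}

\begin{theorem}[{\cite[Theorems A and B]{ALT26}}]\label{ALT}
Let $u$ be a finite unitary tuple with spectral gap in $M=\prod_\omega\M_{d_n}$.
\begin{enumerate}
\item There are unital $*$-subalgebras $A_n\subset\M_{d_n}$ with $u'\cap M=\prod_\omega A_n$.
\item There are $\kappa>0$, two sequences of unitary tuples $u_n^+,u_n^-$ representing $u$, and partitions of $1\in\M_{d_n}$ into projections $e$ commuting with $u_n^\pm$, such that on every block $e\M_{d_n}e$ the tuple $w=(u_n^+e,u_n^-e)$ satisfies $\cE_w(x)\geq\kappa\|x-\tau(x)1\|_2^2$. Here the unit, trace and norm are those of the block.
\end{enumerate}
\end{theorem}

\subsection{Reduction to three unitaries}
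We use the following device from \cite{Io21}. By \cite[Lemma 4.3]{Io21}, which rests on \cite{Ha07}, there is $\kappa_0$ such that for every $k$ some $X_{k,1},X_{k,2}\in\U(k)$ satisfy
\[
\|x-\tau(x)1\|_2\leq\kappa_0\big(\|[X_{k,1},x]\|_2+\|[X_{k,2},x]\|_2\big),\qquad x\in\M_k.
\]
Given $U\in\U(d)^k$ and $V\in\U(d)^m$, let $N=\M_k\otimes\M_d\otimes\M_m$ and regard the three factors as subalgebras of $N$. Define triples $\widehat U,\widehat V$ of unitaries in $N$ by
\begin{align*}
\widehat U&=\Big(X_{k,1}\otimes1\otimes1,\ X_{k,2}\otimes1\otimes1,\ \sum_ie_{ii}\otimes U_i\otimes1\Big),\\
\widehat V&=\Big(1\otimes1\otimes X_{m,1},\ 1\otimes1\otimes X_{m,2},\ \sum_j1\otimes V_j\otimes e_{jj}\Big).
\end{align*}
Then $\delta(\widehat U,\widehat V)=\delta(U,V)/3$. The definition of $\cE$ makes sense for vectors in any Hilbert $N$-bimodule.

\begin{lemma}\label{three}
There is a universal constant $C_0$ with the following property. If $\xi$ is a vector in a Hilbert $N$-bimodule and $\xi_0$ is its projection onto the $\M_k$-central vectors, then
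\[
\|\xi-\xi_0\|^2+\cE_U(\xi)\leq C_0\,\cE_{\widehat U}(\xi).
\]
The same holds for $V,\widehat V$ and $\M_m$.
\end{lemma}

\begin{proof}
Every $\M_k$-bimodule is a multiple of $L^2(\M_k)$, so $\|\xi-\xi_0\|^2\leq6\kappa_0^2\,\cE_{\widehat U}(\xi)$. The vectors $\zeta_i=[U_i,\xi_0]$ are $\M_k$-central, so $\|e_{ii}\zeta_i\|^2=\|\zeta_i\|^2/k$. Since $[\widehat U_3,\xi_0]=\sum_ie_{ii}\zeta_i$, we get $\|[\widehat U_3,\xi_0]\|^2=\cE_U(\xi_0)$. Hence $\cE_U(\xi)^{1/2}\leq\|[\widehat U_3,\xi]\|+4\|\xi-\xi_0\|$.
\end{proof}

\section{Proof of Theorem \ref{B}}

\begin{proposition}\label{walk}
For any $U\in\U(d)^k$ and $V\in\U(d)^m$ there is a positive operator $h$ on $L^2(\M_d)$ such that $h^2$ is a convex combination of operators $|w\rangle\langle w|$ with $w\in\U(d)$, and both
\[
\frac1k\sum_i\|[R_{U_i},h]\|_{\HS}^2\quad\text{and}\quad\frac1m\sum_j\|(\Ad(V_j)-1)h\|_{\HS}^2
\]
are at most $2\,\delta(U,V)\sqrt{\log d}$.
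\end{proposition}

\begin{proof}
We may assume $d\geq2$. By compactness it suffices to obtain the bound $2\delta\sqrt{\log d}$ for an arbitrary $\delta>\delta(U,V)$.

Let $g,g_1,g_2,\dots$ be independent random unitaries, each equal to $1$ with probability $\frac12$ and to each of $U_i,U_i^*$ with probability $\frac1{4k}$. Put $w_t=g_1\cdots g_t$, $\rho_t=\mathbb E|w_t\rangle\langle w_t|$ and $h_t=\rho_t^{1/2}$. Then $\rho_t$ is a density operator on a space of dimension $d^2$, and $\rho_{t+1}=\mathbb E\,R_g\rho_tR_g^*$.

Let $S(\rho)=-\Tr(\rho\log\rho)$ and $n=\lceil4\sqrt{\log d}/\delta\rceil$. Since $S(\rho_0)=0$ and $S(\rho_n)\leq2\log d$, there is $0\leq t<n$ with
\[
S(\rho_{t+1})-S(\rho_t)\leq\frac{2\log d}{n}.
\]
We show that $h=h_t$ works. The relative entropy of two density operators satisfies $D(\rho\|\sigma)\geq\|\rho^{1/2}-\sigma^{1/2}\|_{\HS}^2$. This follows by expanding in their eigenbases and using $p\log(p/q)\geq2p-2\sqrt{pq}$. Therefore
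\[
S(\rho_{t+1})-S(\rho_t)=\mathbb E\,D(R_g\rho_tR_g^*\|\rho_{t+1})\geq\mathbb E\|R_gh_tR_g^*-h_{t+1}\|_{\HS}^2.
\]
For every unitary $u$ we have
\[
\|[R_u,h_t]\|_{\HS}^2=\|[R_{u^*},h_t]\|_{\HS}^2\leq2\|R_uh_tR_u^*-h_{t+1}\|_{\HS}^2+2\|h_t-h_{t+1}\|_{\HS}^2.
\]
Averaging over the $2k$ unitaries $U_i,U_i^*$ gives
\[
\frac1k\sum_i\|[R_{U_i},h_t]\|_{\HS}^2\leq4\,\mathbb E\|R_gh_tR_g^*-h_{t+1}\|_{\HS}^2\leq\frac{8\log d}{n}\leq2\delta\sqrt{\log d}.
\]

For the second estimate, note that $\Phi=\mathbb E\Ad(g)$ is a self-adjoint operator on $L^2(\M_d)$ with $0\leq\Phi\leq1$. Thus $1-\Phi^t\leq t(1-\Phi)$, and
\begin{align*}
\|(\Ad(V_j)-1)h_t\|_{\HS}^2=\mathbb E\|[V_j,w_t]\|_2^2&=2\langle(1-\Phi^t)V_j,V_j\rangle\\
&\leq2t\langle(1-\Phi)V_j,V_j\rangle=\frac t2\,\cE_U(V_j).
\end{align*}
The average over $j$ is at most $(n-1)\delta^2/2\leq2\delta\sqrt{\log d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
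Take $h$ from Proposition \ref{walk} and write $h^2=\sum_\alpha\lambda_\alpha|s_\alpha\rangle\langle s_\alpha|$ with $(s_\alpha)$ orthonormal. Then $F:=F_h=\sum_\alpha\lambda_\alpha^{1/2}s_\alpha\otimes s_\alpha^*$. The linear maps $|x\rangle\langle y|\mapsto y^*x$ and $|x\rangle\langle y|\mapsto xy^*$ send $|w\rangle\langle w|$ to $1$ for every unitary $w$. Applying them to $h^2$ gives
\[
\sum_\alpha\lambda_\alpha s_\alpha^*s_\alpha=\sum_\alpha\lambda_\alpha s_\alpha s_\alpha^*=1.
\]
Consequently
\begin{equation}\label{partial}
(\id\otimes\tau)(F^*F)=(\id\otimes\tau)(FF^*)=(\tau\otimes\id)(FF^*)=1.
\end{equation}
Define $\Psi(x\otimes y)=(\id\otimes\tau)(F^*(y\otimes x)F)$. By \eqref{partial}, $\Psi$ is ucp and preserves the trace on each factor. Since $\Psi(U_i\otimes1)$ is a contraction,
\begin{align*}
\|\Psi(U_i\otimes1)-U_i\|_2^2&\leq2-2\operatorname{Re}\langle(1\otimes U_i)F,F(U_i\otimes1)\rangle\\
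&=\|(1\otimes U_i)F-F(U_i\otimes1)\|_2^2.
\end{align*}
Likewise $\|\Psi(1\otimes V_j)-V_j\|_2^2\leq\|[F,V_j\otimes1]\|_2^2$. Now apply \eqref{dict} and Proposition \ref{walk}.
\end{proof}

Composing $\Psi$ with the representation $a_i\mapsto U_i\otimes1$, $b_j\mapsto1\otimes V_j$, we see that
\begin{equation}\label{dil}
\text{$(U,V)$ is $\eta$-dilatable for }\eta^2=2\max\{k,m\}\,\delta(U,V)\sqrt{\log d}.
\end{equation}

\section{From dilations to factorizations}

\begin{proposition}\label{key}
For all $k,m\in\mathbb N$ and $\kappa,\varepsilon>0$ there is $\eta>0$ such that, in every dimension $d$, every $\eta$-dilatable $\kappa$-expander $(U,V)\in\U(d)^k\times\U(d)^m$ is $\varepsilon$-factorizable.
\end{proposition}

\begin{proof}
Otherwise, there are $\frac1n$-dilatable $\kappa$-expanders $(U_n,V_n)$ in $\M_{d_n}$ which are not $\varepsilon$-factorizable. They define tuples $u,v$ in $M=\prod_\omega\M_{d_n}$ which commute with each other. Put $C=u'\cap M$. We suppress the index $n$ and write $x\approx y$ if $\lim_\omega\|x_n-y_n\|_2=0$.

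\smallskip\noindent\emph{Step 1: the approximate flip.}
Lemma \ref{ioana} and \eqref{dict} give $F\in\M_d\otimes\M_d$ with $\|F\|_2=1$ and
\begin{equation}\label{aflip}
F(U_i\otimes1)\approx(1\otimes U_i)F,\qquad[F,V_j\otimes1]\approx0,\qquad[F,1\otimes V_j]\approx0.
\end{equation}
We have no bound on the operator norm of $F$, and none will be used. If $Fw\approx w'F$ for unitaries $w,w'$, then $|F^*|\approx w'|F^*|w'^*$ by \eqref{AY}. So $|F^*|$ almost commutes with $1\otimes U_i$, $1\otimes V_j$ and $V_j\otimes1$. Put $g=(\id\otimes\tau)(|F^*|)$. By \eqref{tens}, applied in the second factor,
\[
|F^*|\approx g\otimes1,\qquad\lim_\omega\|g\|_2=1,\qquad[g,V_j]\approx0.
\]
Write $F=|F^*|S$ with $S$ unitary, and define $Y:\M_d\to\M_d\otimes\M_d$ by
\[
Y(x)=S^*(g\otimes x)S.
\]
Then $\|Y(x)\|_2=\|g\|_2\|x\|_2\leq\|x\|_2$. Since $F\approx(g\otimes1)S$, every sequence $x$ which is bounded in operator norm satisfies
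\[
F^*(1\otimes x)S\approx Y(x)\approx S^*(1\otimes x)F.
\]
We use the first expression to multiply on the left and the second to multiply on the right. By \eqref{aflip} and its adjoint,
\begin{align*}
(U_i\otimes1)Y(x)&\approx F^*(1\otimes U_ix)S\approx Y(U_ix),\\
Y(x)(U_i\otimes1)&\approx S^*(1\otimes xU_i)F\approx Y(xU_i),\\
(V_j\otimes1)Y(x)&\approx F^*(V_j\otimes x)S\approx S^*(gV_j\otimes x)S,\\
Y(x)(V_j\otimes1)&\approx S^*(V_j\otimes x)F\approx S^*(V_jg\otimes x)S.
\end{align*}
Hence
\begin{equation}\label{Y}
[U_i\otimes1,Y(x)]\approx Y([U_i,x]),\qquad[V_j\otimes1,Y(x)]\approx0.
\end{equation}

\smallskip\noindent\emph{Step 2: the tuple $u$ has spectral gap.}
The map $\tau\otimes\id$ vanishes on commutators with $U_i\otimes1$. By \eqref{Y}, $(\tau\otimes\id)(Y([U_i,y]))\approx0$ for every bounded sequence $y$. The elements $[u_i,y]$, with $y\in M$ and $1\leq i\leq k$, span a dense subspace of $L^2(M)\ominus L^2(C)$. Since the maps $(\tau\otimes\id)\circ Y$ are $\|\cdot\|_2$-contractions, it follows that $(\tau\otimes\id)(Y(x))\approx0$ for every $x\in M$ with $\E_C(x)=0$. For such $x$, \eqref{tens} and \eqref{Y} give
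\[
\kappa\|x\|_2^2=\kappa\lim_\omega\|Y(x)\|_2^2\leq\lim_\omega\big(\cE_{U\otimes1}(Y(x))+\cE_{V\otimes1}(Y(x))\big)=\cE_u(x).
\]

\smallskip\noindent\emph{Step 3: the factorization.}
By Theorem \ref{ALT}(1), $C=\prod_\omega A_n$. Thus $v_j\in\prod_\omega A_n$. Averaging over the unitary group of $A_n$ gives
\[
\|x-\E_{A_n'}(x)\|_2\leq\sup_{w\in\mathcal U(A_n)}\|[x,w]\|_2,\qquad x\in\M_{d_n},
\]
and so $u_i\in\prod_\omega A_n'$.

Any sequence of central projections of $A_n$ therefore defines a projection commuting with $u$ and $v$. By expansion, this projection is $0$ or $1$. Hence a minimal central projection $z_n\in A_n$ of largest trace satisfies $\lim_\omega\tau(z_n)=1$, since otherwise there would be central projections with traces bounded away from $0$ and $1$. Identify $z_n\C^{d_n}$ with $\C^{a_n}\otimes\C^{b_n}$ so that $A_n'z_n=\M_{a_n}\otimes1$ and $A_nz_n=1\otimes\M_{b_n}$. By polar decomposition, $u_i$ and $v_j$ are represented by unitaries of $A_n'z_n$ and $A_nz_n$, respectively. So $(U_n,V_n)$ is $\varepsilon$-factorizable for $\omega$-almost every $n$, a contradiction.
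\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Combine \eqref{dil} with Proposition \ref{key}.
\end{proof}

\begin{remark}
If one allows tensoring with the identity, there is an explicit estimate which depends neither on $k,m$ nor on \cite{ALT26}. Let $(U,V)$ be a $\kappa$-expander, let $\theta=\delta(U,V)\sqrt{\log d}$, and take $F$ from the proof of Theorem \ref{B}. Define $g$ and $S$ as in Step 1. By \eqref{AY} and \eqref{tens},
\[
1-\tau(g^2)=\||F^*|-g\otimes1\|_2^2\leq8\theta/\kappa.
\]
By \eqref{partial}, $0\leq g\leq1$, so $\|F-S\|_2^2=2-2\tau(g)\leq16\theta/\kappa$. Thus $U\otimes1$ and $V\otimes1$ are at mean squared distance at most $4\theta+128\theta/\kappa$ from the commuting tuples $S^*(1\otimes U)S$ and $S^*(V\otimes1)S$, respectively.
\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Theorem \ref{ALT}(2) to the images of the generators. We obtain doubled tuples $U_n\in\U(d_n)^{2k}$ and $V_n\in\U(d_n)^{2m}$, and partitions of $1$ into projections $e$ commuting with them, such that every pair $(U_ne,V_ne)$ is a $\kappa$-expander for one fixed $\kappa>0$.

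Compose a ucp lift of $\pi$ with the homomorphism $\F_{2k}\times\F_{2m}\to\F_k\times\F_m$ which identifies the doubled generators. This gives ucp maps $\varphi_n$ whose total squared error $\eta_n^2$ on the generators, relative to $(U_n,V_n)$, tends to $0$ along $\omega$. Let $\eta_e^2$ be the corresponding error of $e\varphi_n(\cdot)e$, computed with the normalized trace of $e\M_{d_n}e$. Then $\sum_e\tau(e)\eta_e^2\leq\eta_n^2$.

Fix $\varepsilon>0$ and take $\eta$ from Proposition \ref{key}. The blocks with $\eta_e>\eta$ have total trace tending to $0$, and on them we replace all the unitaries by $e$. On every other block the pair is $\varepsilon$-factorizable, hence within $2\varepsilon$ of a commuting pair. As $\varepsilon$ is arbitrary, the distance from $(U_n,V_n)$ to the compact set of commuting pairs of unitary tuples tends to $0$ along $\omega$. Choosing nearest commuting pairs and keeping one copy of each generator gives the required lift.
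\end{proof}

\begin{proof}[Proof of Corollary \ref{Ecor}]
Let $U_n,V_n$ be the images of $S_1,S_2$.

(1) Asymptotic homomorphisms into matrices of a group whose full C$^*$-algebra has the LLP are close to ucp maps \cite[Corollary 1.7]{ISW20}. Let $\psi_{r,n}:\mathrm C^*(\Gamma_r)\to\M_{d_n}$ be such maps for $\varphi_n|_{\Gamma_r}$, where $r=1,2$. Let $\Psi_n$ be given by Theorem \ref{B}. Being ucp and trace-preserving on each factor, $\Psi_n$ is a $\|\cdot\|_2$-contraction there. So $\Psi_n\circ(\psi_{1,n}\otimes\psi_{2,n})$ is close to $\varphi_n$ on the generators. By the multiplicative domain theorem, applied along every free ultrafilter, the same holds on the whole group.

(2) By Theorem \ref{A}(1), $(U_n,V_n)$ is $\varepsilon_n$-factorizable with $\varepsilon_n\to0$. The resulting tuples $U_n'$ and $V_n'$ asymptotically satisfy every relation of $\Gamma_1$ and $\Gamma_2$, respectively. By HS-stability they are close to representations $\rho_{1,n}$ and $\rho_{2,n}$. Then $\varphi_n$ is close to $W_n(\rho_{1,n}\otimes\rho_{2,n})W_n^*+(1-W_nW_n^*)$.
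\end{proof}

\section{Optimality of the threshold}

In this section $|\xi|$ is the Hamming weight of $\xi\in\mathbb Z_2^n$. The next lemma is a Gilbert--Varshamov argument. For the relation between codes and spectral gap, see also \cite{dS22}.

\begin{lemma}\label{GV}
For every large even $n$ there is an invertible alternating $n\times n$ matrix $G$ over $\mathbb Z_2$ such that $|\xi|+|G\xi|>n/10$ for all $\xi\neq0$.
\end{lemma}

\begin{proof}
A uniformly random alternating matrix $G$ is invertible with probability $\prod_{i=1}^{n/2}(1-2^{1-2i})>0.4$. For $\xi\neq0$, the vector $G\xi$ is uniform on the hyperplane $\xi^\perp$. There are at most $2^{2n\mathrm H(1/20)}\leq2^{0.6n}$ pairs $(\xi,\zeta)$ with $|\xi|+|\zeta|\leq n/10$, where $\mathrm H$ is the binary entropy. So the weight condition fails with probability at most $2^{0.6n-n+1}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
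Take $G$ as in Lemma \ref{GV}. The form $\xi\cdot G\zeta$ is symplectic. So the tensor products of $n/2$ Pauli matrices can be indexed as $(w_\xi)_{\xi\in\mathbb Z_2^n}$, with $w_0=1$ and
\[
w_\xi w_\zeta=(-1)^{\xi\cdot G\zeta}w_\zeta w_\xi.
\]
They form an orthonormal basis of $\M_{2^{n/2}}$. For $1\leq i\leq n$, put
\[
U_i=w_{e_i},\qquad V_i=w_{G^{-1}e_i}.
\]
Then $U_i$ and $V_j$ anticommute if $i=j$ and commute otherwise. Thus $\delta(U,V)^2=4/n$. The quadratic form $\cE_U+\cE_V$ is diagonal in the basis $(w_\xi)$, with entries $4(|G\xi|+|\xi|)/n$. So $(U,V)$ is a $\frac25$-expander.

We claim that the triples $\widehat U,\widehat V$ have the required properties. Their size is $d=n^22^{n/2}$, so $\delta(\widehat U,\widehat V)\leq1/\sqrt{\log d}$ for large $n$.

To check expansion, let $x\in N$ and let $x_0$ be its conditional expectation onto the middle factor. By Lemma \ref{three}, both $\|x-x_0\|_2^2$ and $\cE_U(x)+\cE_V(x)$ are at most $C_0(\cE_{\widehat U}(x)+\cE_{\widehat V}(x))$. Moreover,
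\[
\tfrac25\|x_0-\tau(x)1\|_2^2\leq\cE_U(x_0)+\cE_V(x_0)\leq\cE_U(x)+\cE_V(x).
\]
So $(\widehat U,\widehat V)$ is a $\kappa$-expander with $\kappa=2/(7C_0)$.

Finally, suppose that $(\widehat U,\widehat V)$ is $\eta$-dilatable, and take $h$ from Lemma \ref{ioana}. The space $\HS(L^2(N))$ carries two $N$-bimodule structures, given by $x\cdot h\cdot y=R_yhR_x$ and by $x\cdot h\cdot y=L_xR_yh$. Apply Lemma \ref{three} to $\widehat U$ in the first and to $\widehat V$ in the second. We find an index $i$ such that $R=R_{U_i}$ and $T=\Ad(V_i)$ satisfy
\[
\|[R,h]\|_{\HS}^2+\|(T-1)h\|_{\HS}^2\leq8C_0\eta^{1/2}.
\]
But $TR=-RT$. Passing from $Rh$ to $-Rh$ through $hR$, $ThR$ and $TRh=-RTh$ gives
\[
2=\|2Rh\|_{\HS}\leq2\|[R,h]\|_{\HS}+2\|(T-1)h\|_{\HS}.
\]
Hence $\eta\geq(16C_0)^{-2}$. So $(\widehat U,\widehat V)$ is not $\varepsilon$-factorizable when $2\varepsilon<(16C_0)^{-2}$.
\end{proof}

\begin{remark}\label{order}
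The same matrices show that the bound in Theorem \ref{B} has the right order. Let $\Psi:\M_d\otimes\M_d\to\M_d$ be ucp, and suppose that the errors at $U_i\otimes1$ and $1\otimes V_i$ are at most $\eta$. A Stinespring isometry then intertwines these unitaries with $U_i$ and $V_i$ up to $\sqrt{2\eta}$, so $\|[U_i,V_i]\|_2\leq4\sqrt{2\eta}$. For the anticommuting pairs above, this forces $\eta\geq1/8$. Now pad $U$ and $V$ with copies of $1$, so that the original entries form a proportion $t$ of each tuple. Then $\delta(U,V)\sqrt{\log d}\leq2t$, while the two averages in Theorem \ref{B} have sum at least $t/64$.
\end{remark}

\section{Proof of Theorem \ref{D}}

\subsection{Construction}

\begin{construction}\label{excl}
Let $\ell\geq8$ be a power of $2$ and let $K$ be the elementary abelian $2$-group of order $\ell^2$.
\begin{enumerate}
\item Let $\Omega=\{(x,y)\in K^\ell\times K^\ell\mid x_i\neq y_j\text{ for all }i,j\}$, and let $B$ be the algebra of all operators on $\C^\Omega$.
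\item For $1\leq i\leq\ell$ and $t\in K$, let $x^{i,t}$ be obtained from $x\in K^\ell$ by adding $t$ to $x_i$. Let $u_{i,t}\in B$ be the permutation matrix of the involution of $\Omega$ which sends $(x,y)$ to $(x^{i,t},y)$ if this point lies in $\Omega$, and fixes $(x,y)$ otherwise. In the second case we say that the move is \emph{blocked}. Define $v_{j,s}$ in the same way, moving $y_j$.
\item Let $e_x$ and $f_y$ be the diagonal projections onto the points of $\Omega$ with first coordinate $x$ and second coordinate $y$, respectively. For a character $\chi$ of $K^\ell$, let $u_\chi=\sum_x\chi(x)e_x$ and $v_\chi=\sum_y\chi(y)f_y$.
\item Let $U$ be the tuple which lists $u_{i,t}$ and $u_\chi$ once for each triple $(i,t,\chi)$. Define $V$ in the same way.
\end{enumerate}
\end{construction}

\begin{lemma}\label{small}
We have $\delta(U,V)^2\leq6/\ell^2$. The size $d$ of the triples $\widehat U,\widehat V$ satisfies $\log d\asymp\ell\log\ell$.
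\end{lemma}

\begin{proof}
The $u_\chi$ commute with $V$, and the $v_\chi$ commute with $U$. Fix $(x,y)\in\Omega$ and $i,j$. Suppose that
\[
x_i+t\neq y_j,\qquad x_i+t\neq y_j+s,\qquad x_i\neq y_j+s.
\]
Then neither of the moves $u_{i,t},v_{j,s}$ affects whether the other is blocked, so they commute at $(x,y)$. For uniform $t,s\in K$, these conditions fail with probability at most $3/\ell^2$. This gives the first assertion. The second follows since $|\Omega|\leq\ell^{4\ell}$ and $U,V$ have length $2\ell^{2\ell+3}$.
\end{proof}

\subsection{Almost invariant product measures}
For a probability measure $\alpha$ on $K^\ell$, put
\[
\gamma(\alpha)=\mathbb E_{i,t}\sum_{x\in K^\ell}|\alpha(x^{i,t})-\alpha(x)|,
\]
where $i$ and $t$ are uniform. Let $\Omega^c$ be the complement of $\Omega$ in $K^\ell\times K^\ell$.

\begin{lemma}\label{birthday}
For all probability measures $\alpha,\beta$ on $K^\ell$,
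\[
(\alpha\otimes\beta)(\Omega^c)\geq\tfrac12\big(1-\gamma(\alpha)-\gamma(\beta)\big).
\]
\end{lemma}

\begin{proof}
Let $\alpha^{(i)}$ be obtained from $\alpha$ by resampling the $i$-th coordinate uniformly. By convexity, $\sum_i\|\alpha-\alpha^{(i)}\|_1\leq\ell\gamma(\alpha)$.

We construct random points $x,x'\in K^\ell$ one coordinate at a time. Given the previous coordinates, draw $(x_i,x_i')$ from a maximal coupling of $\alpha(\,\cdot\mid x_1,\dots,x_{i-1})$ with the uniform measure on $K$. Then $x$ has law $\alpha$ and $x'$ is uniform. Comparing the marginals of $\alpha$ and $\alpha^{(i)}$ on the first $i$ coordinates gives
\[
\mathbb P(x_i\neq x_i')\leq\tfrac12\|\alpha-\alpha^{(i)}\|_1.
\]
Construct $(y,y')$ from $\beta$ in the same way, independently of $(x,x')$.

The $\ell^2$ events $\{x_i'=y_j'\}$ are pairwise independent and have probability $\ell^{-2}$. By the Bonferroni inequality, at least one of them occurs with probability at least $\frac12$. Since $y'$ is uniform and independent of $(x,x')$,
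\[
\sum_{i,j}\mathbb P(x_i'=y_j',\ x_i\neq x_i')=\frac1\ell\sum_i\mathbb P(x_i\neq x_i')\leq\frac{\gamma(\alpha)}2.
\]
The symmetric bound holds for $y$. So with probability at least $\frac12(1-\gamma(\alpha)-\gamma(\beta))$ there are $i,j$ with $x_i=x_i'=y_j'=y_j$.
\end{proof}

\subsection{Distance from commuting algebras}

\begin{proposition}\label{far}
Let $(M,\tau)$ be a tracial von Neumann algebra containing $B$ unitally. Let $P\subset M$ be a von Neumann subalgebra and $Q=P'\cap M$. Then
\[
\max\Big\{\mathbb E_r\|U_r-\E_P(U_r)\|_2^2,\ \mathbb E_r\|V_r-\E_Q(V_r)\|_2^2\Big\}>10^{-3}.
\]
\end{proposition}

\begin{proof}
Suppose that both averages are at most $\varepsilon=10^{-3}$. Then the averages over either half of each tuple are at most $2\varepsilon$. Put $p_x=\E_P(e_x)$ and $q_y=\E_Q(f_y)$. The formula $\nu(x,y)=\tau(p_xq_y)$ defines a probability measure on $K^\ell\times K^\ell$. We estimate $\nu(\Omega^c)$ from both sides.

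By Parseval's identity, $\sum_x\|e_x-p_x\|_2^2=\mathbb E_\chi\|u_\chi-\E_P(u_\chi)\|_2^2\leq2\varepsilon$. Since $p_x^{1/2}\geq p_x$,
\[
\sum_x\|e_x-p_x^{1/2}\|_2^2\leq2-2\sum_x\tau(e_xp_x)=2\sum_x\|e_x-p_x\|_2^2\leq4\varepsilon.
\]
The same holds for $f_y,q_y$. Write
\[
e_xf_y-p_x^{1/2}q_y^{1/2}=(e_x-p_x^{1/2})f_y+p_x^{1/2}(f_y-q_y^{1/2}).
\]
As $\sum_yf_y=\sum_xp_x=1$, we get $\sum_{x,y}\|e_xf_y-p_x^{1/2}q_y^{1/2}\|_2^2\leq16\varepsilon$. Since $e_xf_y=0$ for $(x,y)\in\Omega^c$,
\begin{equation}\label{upper}
\nu(\Omega^c)\leq16\varepsilon.
\end{equation}

Next, identify the center $\cZ=P\cap Q$ of $P$ with $L^\infty(Z,\mu)$, where $\mu$ is given by $\tau$. Define probability measures on $K^\ell$ by $\alpha_z(x)=\E_\cZ(e_x)(z)$ and $\beta_z(y)=\E_\cZ(f_y)(z)$. Since $\E_P(Q)\subset\cZ$, we have $\tau(p_xq_y)=\tau(\E_\cZ(e_x)\E_\cZ(f_y))$. That is,
\begin{equation}\label{mix}
\nu=\int_Z\alpha_z\otimes\beta_z\,\mathrm d\mu(z).
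\end{equation}

We show that these measures are almost invariant. Let $u=u_{i,t}$ and $w=\E_P(u)$, and let $c_x\in\cZ$ be contractions. By the Cauchy--Schwarz inequality, replacing $u$ by $w$ in $\sum_x\langle c_xue_x,ue_x\rangle$ changes the sum by at most $2\|u-w\|_2$. Since $c_x$ commutes with $w$, the new sum equals $\sum_x\langle c_xe_x,w^*we_x\rangle$. This differs from $\sum_x\tau(c_xe_x)$ by at most $\|1-w^*w\|_2\leq2\|u-w\|_2$. Taking the supremum over $(c_x)$ gives
\[
\sum_x\|\E_\cZ(ue_xu)-\E_\cZ(e_x)\|_1\leq4\|u-\E_P(u)\|_2.
\]
The diagonal projections $ue_xu$ and $e_{x^{i,t}}$ agree at every point of $\Omega$ where the move is not blocked. At each point, at most $\ell$ of the $\ell^2$ values of $t$ are blocked. Hence
\[
\mathbb E_{i,t}\sum_x\|u_{i,t}e_xu_{i,t}-e_{x^{i,t}}\|_1\leq2/\ell.
\]
Together these bounds give $\int\gamma(\alpha_z)\,\mathrm d\mu(z)\leq4\sqrt{2\varepsilon}+2/\ell$. Since $\cZ$ also commutes with $Q$, the same bound holds for $\beta_z$. By \eqref{mix} and Lemma \ref{birthday},
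\[
\nu(\Omega^c)\geq\tfrac12-4\sqrt{2\varepsilon}-\tfrac2\ell>0.07.
\]
This contradicts \eqref{upper}.
\end{proof}

\begin{lemma}\label{farthree}
There is a universal $\varepsilon_0>0$ such that no tracial von Neumann algebra $M$ containing $N$ unitally has commuting von Neumann subalgebras $P,Q$ with $\|\widehat U_r-\E_P(\widehat U_r)\|_2\leq\varepsilon_0$ and $\|\widehat V_r-\E_Q(\widehat V_r)\|_2\leq\varepsilon_0$ for $r=1,2,3$.
\end{lemma}

\begin{proof}
Suppose that $P,Q$ exist. After enlarging them, we may assume that each is the relative commutant of the other. For a unitary $q\in Q$ we have $\cE_{\widehat U}(q)\leq4\varepsilon_0^2$, so $\cE_U(q)\leq4C_0\varepsilon_0^2$ by Lemma \ref{three}. The tuple $(\E_P(U_r))_r$ is the element of minimal norm in the closed convex hull of $\{(qU_rq^*)_r\mid q\in\mathcal U(Q)\}\subset\bigoplus_rL^2(M)$. Therefore $\mathbb E_r\|U_r-\E_P(U_r)\|_2^2\leq4C_0\varepsilon_0^2$, and likewise for $V$ and $Q$. If $4C_0\varepsilon_0^2\leq10^{-3}$, this contradicts Proposition \ref{far}.
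\end{proof}

\subsection{Conclusion of the proof}
Write $\widehat U^{(\ell)},\widehat V^{(\ell)}$ for the triples obtained from Construction \ref{excl}, and $d(\ell)$ for their size. By Lemma \ref{small},
\[
\delta(\widehat U^{(\ell)},\widehat V^{(\ell)})\sqrt{\log d(\ell)}=O\big(\sqrt{(\log\ell)/\ell}\big).
\]
By \eqref{dil}, these pairs are $\eta_\ell$-dilatable with $\eta_\ell\to0$.

Since $\prod_\omega M_n$ is a factor, for $\omega$-almost every $n$ there is a minimal central projection $z_n\in M_n$, and these can be chosen with $\lim_\omega\tau(z_n)=1$. Cutting by $z_n$ preserves commutation of subalgebras, and ucp maps into $M_nz_n$ extend to ucp maps into $M_n$ by means of the trivial character. So we may assume that the $M_n$ are factors.

Suppose first that $\omega$-almost all $M_n$ are of type II$_1$. Take any sequence $\ell_n\to\infty$ of powers of $2$ and embed $\M_{d(\ell_n)}$ unitally in $M_n$. The triples define a $*$-homomorphism $\pi$ with a ucp lift, and Lemma \ref{farthree} gives (2).

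Otherwise, we may assume that $M_n=\M_{D_n}$ with $\lim_\omega D_n=\infty$. Choose $\ell_n\to_\omega\infty$ so slowly that $q_n=\lfloor D_n/d(\ell_n)\rfloor\to_\omega\infty$. Define $\pi$ using the triples $(\widehat U^{(\ell_n)}\otimes1_{q_n})\oplus1$ and $(\widehat V^{(\ell_n)}\otimes1_{q_n})\oplus1$ in $\M_{D_n}$. Again $\pi$ has a ucp lift. If $P_n,Q_n$ as in (2) existed, then $P_n\oplus\C1$ and $Q_n\oplus\C1$ would be commuting subalgebras of $\M_{(q_n+1)d(\ell_n)}$. Their distances from $\widehat U^{(\ell_n)}\otimes1_{q_n+1}$ and $\widehat V^{(\ell_n)}\otimes1_{q_n+1}$, respectively, would tend to $0$ along $\omega$. This contradicts Lemma \ref{farthree}. \qed

\begin{thebibliography}{XRK25}

\bibitem[ALT26]{ALT26} V. Alekseev, J. Liu and A. Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.

\bibitem[AY81]{AY81} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. 81 (1981), 89--96.

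\bibitem[BFS86]{BFS86} L. Babai, P. Frankl and J. Simon, \emph{Complexity classes in communication complexity theory}, Proc. 27th FOCS (1986), 337--347.

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem[CV15]{CV15} M. Coudron and T. Vidick, \emph{Interactive proofs with approximately commuting provers}, Proc. ICALP 2015.

\bibitem[dS22]{dS22} M. de la Salle, \emph{Spectral gap and stability for groups and non-local games}, arXiv:2204.07084.

\bibitem[Ha07]{Ha07} M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76 (2007), 032315.

\bibitem[Io21]{Io21} A. Ioana, \emph{Almost commuting matrices and stability for product groups}, arXiv:2108.09589.

\bibitem[Io26]{Io26} A. Ioana, \emph{Failure of the local lifting property for $C^*(\F_2\times\F_2)$}, arXiv:2611.36797.

\bibitem[IS19]{IS19} A. Ioana and P. Spaas, \emph{II$_1$ factors with exotic central sequence algebras}, J. Inst. Math. Jussieu 20 (2021).

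\bibitem[ISW20]{ISW20} A. Ioana, P. Spaas and M. Wiersma, \emph{Cohomological obstructions to lifting properties for full C$^*$-algebras of property (T) groups}, Geom. Funct. Anal. 30 (2020).

\bibitem[KV83]{KV83} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem[Ro26]{Ro26} J. Roydor, \emph{$C^*(\F_2\times\F_2)$ fails the local lifting property}, arXiv:2611.31147.

\bibitem[XRK25]{XRK25} X. Xu, M.-O. Renou and I. Klep, \emph{Quantitative Tsirelson's theorems via approximate Schur's lemma and probabilistic Stampfli's theorems}, preprint (2025).

\end{thebibliography}

\end{document}
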